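\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\demo}{\noindent{\sc Proof.}\;}

\begin{document}
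\title[Projective normality of Hilbert schemes]{Alternants, binary forms \\ and the projective normality of \\ Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
Let $S^{[n]}$ be the Hilbert scheme of $n$ points on a smooth projective surface $S$. A sufficiently ample line bundle on $S$ gives a Pl\"ucker imbedding of $S^{[n]}$, which is projectively normal by a theorem of Agostini and Park. For Hirzebruch surfaces we remove the asymptotic hypothesis: every ample line bundle on $S^{[n]}$ is normally generated, and the ideal of every Pl\"ucker imbedding is generated by quadrics. The statements about Pl\"ucker imbeddings also hold for the del Pezzo surfaces of degrees $6$ and $7$. For $S=\P^2$, we prove that the imbedding given by forms of degree $d$ is projectively normal when $d\ge \frac32(n-1)$. All these imbeddings are arithmetically Cohen--Macaulay, with $(2n+1)$-regular ideals. The proofs reduce to statements about products of binary forms.}

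\vspace{5mm}

\mbox{\small AMS subject classification (2020): 14C05, 13D02, 14N05, 05E05.}

\section{Introduction}

Our results can be read as statements about projective imbeddings of Hilbert schemes, or as statements about products of determinants. We present them in the first language and prove them in the second.

\subsection{Hilbert schemes of points}
Let $S$ be a smooth complex projective surface and $n\ge2$. The Hilbert scheme $X=S^{[n]}$ is smooth of dimension $2n$. A line bundle $L$ on $S$ gives a tautological bundle $L^{[n]}$ of rank $n$ on $X$, and
\[ H^0(X,\det L^{[n]})=\wedge^n H^0(S,L). \]
If $L$ is $n$-very ample, then these sections imbed $X$ in the Pl\"ucker space of a Grassmannian (see~\cite{CG}).

A line bundle $\cL$ on $X$ is {\sl normally generated} if the maps
\[ \Sym^k H^0(X,\cL)\longrightarrow H^0(X,\cL^k) \]
are surjective for all $k\ge1$. Agostini and Park~\cite[Theorem C]{AP} proved that $\det L^{[n]}$ is normally generated when $L$ is sufficiently ample. This leaves the problem of deciding which imbeddings of $X$ are projectively normal, and in what degrees their ideals are generated. We know of no earlier explicit bound valid for all $n$, on any surface. For the Hirzebruch surfaces $\bF_e$, which include $\bF_0=\P^1\times\P^1$, ampleness turns out to be enough.

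\begin{Theorem}[Main Theorem]\label{main}\sl
Let $X=\bF_e^{[n]}$, with $e\ge0$ and $n\ge2$.
\begin{enumerate}
\item Every ample line bundle on $X$ is normally generated, and hence very ample.
\item If $\det L^{[n]}$ is ample, then the homogeneous ideal of $X$ in the corresponding imbedding is generated by quadrics.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{delpezzo}\sl
Let $S$ be a del Pezzo surface of degree $6$ or $7$. If $\det L^{[n]}$ is ample, then it is normally generated, and the ideal of $S^{[n]}$ in the corresponding imbedding is generated by quadrics.
\end{Theorem}

\begin{Remark}\rm
The work closest to ours in method is due to Cavey. He determined the trailing terms of sections of line bundles on $(\C^2)^{[n]}$ in~\cite{Cavey1}, and gave a combinatorial count of the sections of ample line bundles on $\bF_e^{[n]}$ in~\cite{Cavey2}. Normal generation cannot be read off from these monomials; see Example~\ref{nosagbi}.
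\end{Remark}

\subsection{The projective plane}
Let $L_{(n)}$ denote the pullback to $X$ of the line bundle on the symmetric product $S^{(n)}$ induced by $L^{\boxtimes n}$, and let $\cE=\det\O_S^{[n]}$. Write
\[ \cL(L,r)=L_{(n)}\otimes\cE^r, \]
so that $\det L^{[n]}=\cL(L,1)$. If $S$ is rational, then every line bundle on $X$ has this form~\cite{Fogarty}.

\begin{Theorem}\label{plane}\sl
Let $S=\P^2$, $r\ge1$ and $d\ge\frac32\,r(n-1)$. Then $\cL(\O(d),r)$ is normally generated.
\end{Theorem}

Here we fall short of a complete answer. The bundle $\cL(\O(d),r)$ is ample iff $r\ge1$ and $d>r(n-1)$ (see~\cite{LQZ}), and we do not settle the range between the two bounds. In particular, the Pl\"ucker imbeddings with $n\le d<\frac32(n-1)$ are not covered.

\begin{Remark}\rm
Evain and Roggero~\cite{ER} have given equations of degrees one and two for the Hilbert schemes of projective spaces. Their result is scheme-theoretic, whereas ours concern the homogeneous coordinate ring.
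\end{Remark}

\subsection{Regularity and examples}
The three theorems have the following consequence.

\begin{Corollary}\label{regularity}\sl
In each of the imbeddings above, $X$ is arithmetically Cohen--Macaulay and its ideal is $(2n+1)$-regular. For $S=\P^2$, $r=1$ and $n\ge4$, the regularity is exactly $2n+1$.
\end{Corollary}

\begin{Example}\rm
Take $S=\P^2$ and $n=d=2$, $r=1$. This gives the fourfold in $\P^{14}$ studied in~\cite{HMS}. The sections of $\cL^2$ form the kernel of $\Sym^2(\Sym^4\C^3)\to\Sym^8\C^3$, which has dimension $75$. Hence $X$ lies on exactly $120-75=45$ independent quadrics.
\end{Example}

\begin{Example}\rm
One cannot allow $r=0$ in Theorem~\ref{plane}. The multiplication maps for $\cL(\O(1),0)$ are the Foulkes--Howe maps
\[ \Sym^k(\Sym^n\C^3)\longrightarrow\Sym^n(\Sym^k\C^3) \]
(see~\cite{Brion}). For $n=3$ and $k=2$, the source has dimension $55$ and the target has dimension $56$.
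\end{Example}

\subsection{Outline of the proofs}
A section of $\cL(L,r)$ is a polynomial in $n$ pairs of variables $(t_i,z_i)$, and we want to express it by products of $r$ alternants. We order monomials by their exponents in the $t_i$ alone. The leading coefficient is then a product of differences $z_i-z_j$, times a polynomial in the coefficients of several binary forms whose roots are the $z_i$. Alternants supply only the coefficients of certain {\sl products} of these forms. We show that this suffices when the Newton polygon of $L$ is wide enough (Proposition~\ref{key}). One further unit of width controls the relations as well.

The polygon for $\P^2$ is a triangle, which is never wide near its vertex. We treat the points near the vertex by induction on $n$, and use the action of $GL_3$ to discard the exponents for which this induction breaks down.

\section{Preliminaries}

We work over $\C$. If $V,V'$ are vector spaces of polynomials, then $VV'$ denotes the span of all products of their elements. Write $x_+=\max\{x,0\}$.

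\subsection{Sections}
Outside a closed set of codimension two, $X$ is the quotient by $\fS_n$ of the blow-up of $S^n$ along the pairwise diagonals (see~\cite[\S6]{Beauville}). There $\cE$ pulls back to the ideal of the exceptional divisor, twisted by the sign character. This gives the following standard description (cf.~\cite{Cavey1,Haiman}).

\smallskip
{\sl For $r\ge0$, the space $H^0(X,\cL(L,r))$ consists of the sections of $L^{\boxtimes n}$ which transform by $\sgn^r$ and vanish to order at least $r$ along each pairwise diagonal. This identification respects products.}
\smallskip

The bundle $\cL(L,r)$ has degree $r$ on a general exceptional fibre of $X\to S^{(n)}$. If $C\subset S$ is a smooth rational curve, then it restricts to $\O(L\cdot C-r(n-1))$ on $C^{[n]}=\P^n$. Therefore
\begin{equation}\label{ample}
\cL(L,r)\ \text{ample}\quad\Longrightarrow\quad r\ge1\ \text{ and }\ L\cdot C>r(n-1).
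\end{equation}

\subsection{Frames}
A {\sl frame} of height $a\ge0$ is a set
\[ P=\{(u,v)\in\Z^2:\ 0\le u\le a,\ \ \lambda(u)\le v\le\lambda(u)+\omega(u)\}, \]
where the functions $\lambda,\omega$ take nonnegative integer values. We write $P^{\le U}$ for its part with $u\le U$.

\begin{Definition}\sl
For $n\ge1$, let $M^r_n(P)$ be the space of polynomials $f\in\C[t_1,z_1,\dots,t_n,z_n]$ such that
\begin{itemize}
\item in each monomial of $f$, the exponent of every pair $(t_i,z_i)$ lies in $P$,
\item $f$ transforms by $\sgn^r$ under permutations of the pairs, and
\item $f\in(t_i-t_j,\,z_i-z_j)^r$ for all $i\ne j$.
\end{itemize}
\end{Definition}

Thus $M^1_n(P)$ is spanned by the alternants $\det(t_i^{u_j}z_i^{v_j})$ with $(u_j,v_j)\in P$. Suppose that $S$ is toric and that $P$ is the set of lattice points in the polygon of $L$. Since the order of vanishing along a diagonal can be measured at its generic point,
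\[ H^0(X,\cL(L,r))=M^r_n(P). \]

Fix $r\ge1$. For $x\in\Z$ and $0\le s<r$, put $x^{(s)}=\lfloor (x+s)/r\rfloor$, so that $\sum_s x^{(s)}=x$. A {\sl splitting} of $P$ is a sequence of frames $P_0,\dots,P_{r-1}$ of heights $a^{(0)},\dots,a^{(r-1)}$, such that $P_0+\dots+P_{r-1}\subseteq P$ and
\begin{equation}\label{split}
\lambda(u)=\sum_s\lambda_s(u^{(s)}),\qquad
\omega(u)=\sum_s\omega_s(u^{(s)})\qquad(0\le u\le a).
\end{equation}
Given a splitting, let
\[ N=\prod_{s=0}^{r-1}M^1_n(P_s)\ \subseteq\ M^r_n(P). \]

\subsection{Leading exponents}
The {\sl leading exponent} of $f\neq0$ is the lexicographically largest $u=(u_1,\dots,u_n)$ such that $t_1^{u_1}\cdots t_n^{u_n}$ has a nonzero coefficient in $f$, regarded as a polynomial over $\C[z_1,\dots,z_n]$. If $f\in M^r_n(P)$, then $u_1\ge\dots\ge u_n$.

\begin{Proposition}[Key Proposition]\label{key}\sl
Fix a splitting of $P$. Let $f\in M^r_n(P)$ have leading exponent $u$, and let $1\le m\le n$. Assume the following:
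\begin{enumerate}
\item[(A)] $\omega_s(u_j^{(s)})\ge m-j$ for all $s$ and all $j\le m$.
\item[(B)] Either $m=n$, or else $U=u_m-r$ satisfies $U\ge u_{m+1}$ and
\[ M^r_{n-m}(P^{\le U})\subseteq\prod_s M^1_{n-m}\bigl(P_s^{\le U^{(s)}}\bigr). \]
\end{enumerate}
Then there is an $f'\in N$ such that $f-f'$ is zero or has leading exponent smaller than $u$.
\end{Proposition}

This will be proved in Sections~\ref{sec.key} and~\ref{sec.binary}. Repeated use of the case $m=n$ gives the following.

\begin{Corollary}\label{wide}\sl
If $\omega_s\ge n-1$ for all $s$, then $M^r_n(P)=N$. \qed
\end{Corollary}

\section{The Proof of the Main Theorem}\label{sec.main}

\subsection{Trapezoids}
Let $L$ be a line bundle on $\bF_e$ of degree $a\ge0$ on a fibre, and degree $b\ge0$ on a section of self-intersection $-e$. Its frame is
\[ T(a,b)=\{(u,v)\in\Z^2:\ 0\le u\le a,\ \ 0\le v\le b+eu\}, \]
and the frames $T(a^{(s)},b^{(s)})$ form a splitting. If $\cL=\cL(L,r)$ is ample, then~(\ref{ample}) gives $a>0$ and $b^{(s)}\ge n-1$. By Corollary~\ref{wide},
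\begin{equation}\label{product}
M^r_n(T(a,b))=\prod_{s=0}^{r-1}M^1_n\bigl(T(a^{(s)},b^{(s)})\bigr).
\end{equation}
Now apply the same formula to $\cL^k$. Since
\[ \Bigl\lfloor\frac{kx+s'}{kr}\Bigr\rfloor=\Bigl\lfloor\frac{x+\lfloor s'/k\rfloor}{r}\Bigr\rfloor\qquad(0\le s'<kr), \]
the resulting product contains each factor of~(\ref{product}) exactly $k$ times. Hence $H^0(\cL^k)=H^0(\cL)^k$, which is part (1) of Theorem~\ref{main}.

\subsection{Terraced polygons}
Let $Q$ be a convex lattice polygon in the first quadrant, whose projection to the $u$-axis is $[0,a]$. Call it {\sl terraced} if each of the lines $u=0,1,\dots,a$ meets it in a segment with integral endpoints. Its {\sl width} is the smaller of the lengths of the segments on $u=0$ and $u=a$.

We identify $Q$ with its frame of lattice points. The functions $\lambda,\omega$ describing $Q$ are linear between consecutive integers, and $\omega$ is bounded below by the width because it is concave. The numbers $u^{(s)}$ take at most two consecutive values and have average $u/r$. Hence $(Q,\dots,Q)$ is a splitting of the dilate $rQ$, and Corollary~\ref{wide} gives
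\begin{equation}\label{terrace}
M^r_n(rQ)=M^1_n(Q)^r\quad\text{whenever $Q$ has width at least $n-1$.}
\end{equation}

\begin{Proposition}\label{quadrics}\sl
Let $Q$ be terraced of width at least $n$, and let $A=M^1_n(Q)$. Then the kernel of $\Sym A\to\bigoplus_r M^r_n(rQ)$ is generated by quadrics.
\end{Proposition}

The proof is in Section~\ref{sec.quadrics}. The trapezoids $T(a,b)$ are terraced. The polygon of an ample line bundle on a del Pezzo surface of degree $7$ or $6$ is a rectangle with one corner, or two opposite corners, cut off by lines of slope $-1$. It is therefore terraced as well.

If $\det L^{[n]}$ is ample, then by~(\ref{ample}) the bundle $L$ has degree at least $n$ on every invariant curve. Thus $L$ is ample, and every side of its polygon has lattice length at least $n$. Part (2) of Theorem~\ref{main} and Theorem~\ref{delpezzo} now follow from~(\ref{terrace}) and Proposition~\ref{quadrics}. \qed

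\section{The projective plane}

\subsection{Proof of Theorem~\ref{plane}}
We use the coordinates $[x_0:x_1:x_2]=[1:t:tz]$. The frame of $\O(d)$ is then $T_d=T(d,0)$ with $e=1$. It has the splitting $P_s=T_{d^{(s)}}$, for which $\omega_s(l)=l$. By the argument following~(\ref{product}), it suffices to prove the next statement.

\begin{Proposition}\sl
If $n,r\ge1$ and $d\ge\frac32\,r(n-1)$, then
\[ M^r_n(T_d)=\prod_s M^1_n(T_{d^{(s)}}). \]
\end{Proposition}

\demo
This is clear for $n=1$, and we use induction on $n$. The right hand side $N$ is a $GL_3$-submodule of $M^r_n(T_d)$. Suppose that the quotient is nonzero. Its weights $(w_0,w_1,w_2)$, which record the degrees in $x_0,x_1,x_2$, have sum $nd$ and are permuted by the Weyl group. One of them therefore has $w_1+w_2\ge\frac23nd$.

Since $w_1+w_2$ is the total degree in the $t_i$, there is an element $f\in M^r_n(T_d)\setminus N$ which is homogeneous in the $t_i$ of degree at least $\frac23nd$. Choose such an $f$ with the smallest leading exponent $u$. Then
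\begin{equation}\label{heavy}
u_1+\dots+u_n\ \ge\ \tfrac23\,nd\ \ge\ 2r\binom n2.
\end{equation}

Put $\theta_j=r+\frac32\,r(n-j-1)$. Let $m$ be the least index $j<n$ for which
\[ u_j\ge\theta_j\quad\text{and}\quad u_j-u_{j+1}\ge r, \]
and let $m=n$ if there is none. If $m<n$, then $U=u_m-r$ is at least $u_{m+1}$ and at least $\frac32\,r(n-m-1)$. Since $T_d^{\le U}=T_U$, condition (B) of the Key Proposition holds by the induction hypothesis.

We claim that $u_p\ge r(n-p)$ for all $p\le m$. Suppose that this fails for some $p$. Then $p<n$, and hence
\[ u_p<r(n-p)\le\theta_p. \]
If $j<m$ and $u_j\ge\theta_j$, then the choice of $m$ forces $u_{j+1}>u_j-r\ge\theta_{j+1}$. It follows that $u_j<\theta_j<\frac32\,r(n-j)$ for every $j<p$. With $K=n-p+1$, we get
\[ \sum_j u_j<\frac{3r}2\left[\binom n2-\binom K2\right]+rK(K-1)\le2r\binom n2. \]
This contradicts~(\ref{heavy}), and proves the claim.

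Thus $\omega_s(u_p^{(s)})=u_p^{(s)}\ge n-p$ for $p\le m$, which gives condition (A). Let $f'\in N$ be as in the Key Proposition. The space $N$ is graded by the degree in the $t_i$, so we may replace $f'$ by its component of the same degree as $f$. Then $f-f'\notin N$ has a smaller leading exponent than $f$, contrary to our choice. \qed

\subsection{Proof of Corollary~\ref{regularity}}
Let $X\subseteq\P^\nu$ be the imbedding given by $\cL$. For $k<0$ and $i<2n$, the group $H^i(X,\cL^k)$ vanishes by Kodaira's theorem. For $k=0$ and $i>0$, it vanishes because $X$ is rational.

It also vanishes for $k>0$ and $i>0$. Indeed, toric surfaces are Frobenius split. By Kumar and Thomsen~\cite{KT}, the Hilbert scheme of $n$ points on a smooth Frobenius split surface is Frobenius split in characteristic $p>n$. Ample bundles on a Frobenius split projective variety have no higher cohomology~\cite{MR}, and we conclude by semicontinuity.

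Together with projective normality, these vanishings show that $X$ is arithmetically Cohen--Macaulay. The sequence
\[ 0\to\cI_X\to\O_{\P^\nu}\to\O_X\to0 \]
now gives $H^i(\cI_X(2n+1-i))=0$ for all $i\ge1$.

Finally let $S=\P^2$, $r=1$ and $n\ge4$, so that $d\ge n+1$. The group $H^{2n+1}(\cI_X(-1))$ contains $H^{2n}(X,\cL^{-1})$, which is dual to
\[ H^0(K_X\otimes\cL)=\wedge^nH^0(\P^2,\O(d-3))\neq0. \]
Hence $\cI_X$ is not $2n$-regular. \qed

\section{The proof of Proposition~\ref{key}}\label{sec.key}

\subsection{}
For a set of indices $J$, let $E_J$ be the span of the elementary symmetric functions in $\{z_j:j\in J\}$, including the constant $1$. By the fundamental theorem on symmetric functions, $E_J^k$ is the space of symmetric polynomials in these variables having degree at most $k$ in each. We need the following lemma, whose proof is in Section~\ref{sec.binary}.

\begin{Lemma}\label{cells}\sl
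Suppose given finitely many partitions, each dividing an initial segment of $\{1,\dots,m\}$ into intervals. Attach to each interval $W$ of each partition an integer $k_W\ge m-\max W$. Cut the union of the segments after every index $\max W$, and call the resulting intervals cells. Then
\[ \prod_W E_W^{k_W}=\prod_{J\ \mathrm{a\ cell}}E_J^{\mu_J},\qquad\text{where}\quad \mu_J=\sum_{W\supseteq J}k_W. \]
\end{Lemma}

\subsection{Windows}\label{windows}
Let $f,u,m$ be as in the Key Proposition. For $c\in\Z$, define
\[ I_c=\{j\le m:u_j=c\},\qquad W_c=I_c\cup I_{c+1}\cup\dots\cup I_{c+r-1}. \]
We call $W_c$ a {\sl window}. If $c=rl-s$ with $0\le s<r$, then
\[ W_c=\{j\le m:\ u_j^{(s)}=l\}. \]
Hence the nonempty windows in each residue class modulo $r$ partition $\{1,\dots,m\}$ into intervals. The cells of these $r$ partitions are the nonempty $I_x$. Two indices $i,j$ lie together in exactly
\[ w_{ij}=(r-|u_i-u_j|)_+ \]
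windows. For a nonempty window, put
\[ k_c=\omega_s(l)+1-|W_c|, \]
and put $k_c=0$ for an empty one. Condition (A) for $j=\min W_c$ says that $k_c\ge m-\max W_c$. By Lemma~\ref{cells},
\begin{equation}\label{unmix}
\prod_c E_{W_c}^{k_c}=\prod_x E_{I_x}^{\mu_x},\qquad \mu_x=k_{x-r+1}+\dots+k_x.
\end{equation}
Moreover, (\ref{split}) shows that
\begin{equation}\label{mu}
\mu_x=\omega(x)-\sum_{i\le m,\ i\ne j}w_{ij}\qquad\text{for } j\in I_x.
\end{equation}

\subsection{The leading coefficient}
Let $g$ be the coefficient of $t_1^{u_1}\cdots t_m^{u_m}$ in $f$. It is a polynomial in $z_1,\dots,z_m$ and the last $n-m$ pairs of variables. Put
\[ \Delta=\prod_{j\le m}z_j^{\lambda(u_j)}\prod_{i<j\le m}(z_i-z_j)^{w_{ij}}. \]

\begin{Lemma}\label{lead}\sl
We have
\[ g\in\Delta\cdot\prod_x E_{I_x}^{\mu_x}\cdot M^r_{n-m}(P^{\le U}), \]
where the last factor is taken in the last $n-m$ pairs, and omitted if $m=n$.
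\end{Lemma}

\demo
Fix $i<j\le m$. Extract from $f$ the coefficient of $\prod t_h^{u_h}$, where $h\le m$ and $h\ne i,j$. Then take its homogeneous part of degree $u_i+u_j$ in $t_i,t_j$. The result still lies in $(t_i-t_j,z_i-z_j)^r$.

If $t_i^\alpha t_j^\beta$ occurs in it, then $\alpha\le u_i$ by the maximality of $u$. Transposing $i$ and $j$ shows that $\beta\le u_i$ as well, and hence $u_j\le\alpha\le u_i$. Set $t_j=1$ and divide by $t_i^{u_j}$. This gives an element of $(t_i-1,z_i-z_j)^r$, which has degree $u_i-u_j$ in $t_i$ and top coefficient $g$. Expanding it in powers of $t_i-1$, we see that $(z_i-z_j)^{w_{ij}}$ divides $g$.

For $j\le m$, the exponents of $z_j$ in $g$ lie between $\lambda(u_j)$ and $\lambda(u_j)+\omega(u_j)$. Hence $g/\Delta$ is a polynomial, whose degree in $z_j$ is at most $\mu_{u_j}$ by~(\ref{mu}). A transposition within some $I_x$ multiplies both $g$ and $\Delta$ by $(-1)^r$. Thus $g/\Delta$ is symmetric in each $I_x$.

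Finally, the symmetry and vanishing conditions on the last $n-m$ pairs are inherited by the coefficients of $f$ with respect to the first $m$ pairs. If $m<n$, then $g$ has degree $u_{m+1}\le U$ in $t_{m+1}$, and by symmetry in each later $t_j$. The lemma follows. \qed

\subsection{The alternants}\label{alternants}
Choose elements $h_c\in E_{W_c}^{k_c}$, and elements
\[ \gamma_s\in M^1_{n-m}\bigl(P_s^{\le U^{(s)}}\bigr) \]
in the last $n-m$ pairs. (If $m=n$, let $\gamma_s=1$.) Write $V_c=\prod(z_i-z_j)$, the product being over $i<j$ in $W_c$. Define
\[ \beta_s=\prod_{j\le m}t_j^{u_j^{(s)}}z_j^{\lambda_s(u_j^{(s)})}\cdot\prod_{c\equiv-s\ (\mathrm{mod}\ r)}V_c\,h_c\cdot\gamma_s. \]
By the definition of $k_c$, all the exponents in $\beta_s$ lie in $P_s$. Moreover $\beta_s$ is alternating for the subgroup $G_s\subseteq\fS_n$ which preserves each window $W_c$ with $c\equiv-s$. Hence
\[ \alpha_s=\sum_{\sigma\in\fS_n/G_s}\sgn(\sigma)\,\sigma(\beta_s)\ \in\ M^1_n(P_s). \]

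The degree of $\gamma_s$ in any $t_j$ is at most $U^{(s)}=u_m^{(s)}-1$. Therefore, if $\sigma\notin G_s$, every exponent of $(t_1,\dots,t_m)$ in $\sigma(\beta_s)$ is lexicographically smaller than $(u_1^{(s)},\dots,u_m^{(s)})$. Consequently
\[ \alpha_0\cdots\alpha_{r-1}=t_1^{u_1}\cdots t_m^{u_m}\cdot\Delta\cdot\prod_c h_c\cdot\prod_s\gamma_s+\cdots, \]
where the omitted terms have smaller exponents in $(t_1,\dots,t_m)$.

By~(\ref{unmix}), condition (B) and Lemma~\ref{lead}, the polynomial $g$ is a linear combination of the coefficients $\Delta\prod h_c\prod\gamma_s$. Let $f'$ be the same combination of the products $\alpha_0\cdots\alpha_{r-1}$. This proves the Key Proposition, granted Lemma~\ref{cells}. \qed

\begin{Example}\label{nosagbi}\rm
It matters that we match the whole leading coefficient. Let $n=r=2$ and $e=0$, with $P_0=P_1=T(a,b)$ and $a,b\ge2$. For $u=(1,0)$, one possible leading coefficient is $g=(z_1-z_2)\,z_2^{2b-1}$. Refine the order by $z_1>z_2$, so that $g$ has leading monomial $z_1z_2^{2b-1}$. A product of two alternants with leading exponents $(0,0)$ and $(1,0)$ has leading monomial $t_1z_1^{v_1}z_2^{v_2}$ with $v_2-v_1\le b-1$. Hence no single product has the required leading monomial.
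\end{Example}

\section{Products of binary forms}\label{sec.binary}

We use two facts about a $0$-regular coherent sheaf $\cA$ on a projective space (see~\cite[\S1.8]{Laz}).
\begin{itemize}
\item[(R1)] The maps $H^0(\cA)\otimes H^0(\O(k))\to H^0(\cA(k))$ are surjective for $k\ge0$.
\item[(R2)] If $\cB$ is a $0$-regular vector bundle, then the multiplication map $H^0(\cA)\otimes H^0(\cB)\to H^0(\cA\otimes\cB)$ is surjective.
\end{itemize}
The second follows by tensoring a linear resolution of $\cA$ with $\cB$.

\subsection{}
Let $\P_J\cong\P^{|J|}$ be the projective space of binary forms of degree $|J|$. Evaluation at the form $\prod_{j\in J}(y_0+z_jy_1)$ identifies $H^0(\P_J,\O(k))$ with $E_J^k$. If $F=J_1\sqcup\dots\sqcup J_h$, then multiplication of forms is a finite morphism
\[ \pi:\P_{J_1}\times\dots\times\P_{J_h}\longrightarrow\P_F,\qquad\pi^*\O(1)=\O(1,\dots,1). \]

\begin{Lemma}\label{mertens}\sl
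Assume that the $J_i$ are nonempty, and that
\[ \mu_i\ge|J_{i+1}|+\dots+|J_h|\qquad(1\le i\le h). \]
Then $\pi_*\O(\mu_1,\dots,\mu_h)$ is $0$-regular. Consequently, for all $k\ge0$,
\[ \Bigl(\prod_i E_{J_i}^{\mu_i}\Bigr)\,E_F^k=\prod_i E_{J_i}^{\mu_i+k}. \]
\end{Lemma}

\demo
Suppose that $H^q(\O(\mu_1-q,\dots,\mu_h-q))\ne0$ for some $q>0$. By the K\"unneth formula, there is a nonempty set $B$ of indices such that $q=\sum_{i\in B}|J_i|$, and $\mu_i-q<-|J_i|$ for all $i\in B$. But the least $i\in B$ satisfies $\mu_i\ge q-|J_i|$ by hypothesis. This contradiction proves the first assertion, and (R1) gives the second. \qed

\subsection{Proof of Lemma~\ref{cells}}
Every interval is a union of cells, since the index preceding it, if there is one, ends an interval of the same partition. We use induction on the number of intervals.

Remove an interval $W$ with the largest value of $\max W$. The remaining family satisfies the hypotheses. It has the same cells, except that the last one may have disappeared. By induction its product is $\prod E_J^{\mu'_J}$, where $\mu'_J=\mu_J-k_W$ for $J\subseteq W$, and $\mu'_J=\mu_J$ otherwise.

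Let $J_1,\dots,J_h$ be the cells of $W$ in increasing order. For $i<h$, the cell $J_i$ ends one of the remaining intervals. Hence
\[ \mu'_{J_i}\ge m-\max J_i\ge|J_{i+1}|+\dots+|J_h|. \]
Also $\mu'_{J_h}\ge0$. Now multiply by $E_W^{k_W}$ and apply Lemma~\ref{mertens}. \qed

\subsection{Relations}
We keep the notation of \S\ref{windows}, with $m=n$ and $r\ge2$. Consider the multiplication map
\[ \bigotimes_c E_{W_c}^{k_c}\longrightarrow\C[z_1,\dots,z_n]. \]
Choose two residue classes modulo $r$, and let $\eta$ lie in the kernel of multiplication on the tensor product of the factors in these two classes. If $\zeta$ is any tensor in the remaining factors, we call $\eta\otimes\zeta$ a {\sl pair relation}.

\begin{Lemma}\label{pairs}\sl
Assume that $k_c\ge n+1-\max W_c$ for every nonempty window. Then the kernel of the map above is spanned by pair relations.
\end{Lemma}

\demo
We prove the same statement for the tensor product over the indices $\ge c$, by descending induction on $c$. Write
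\[ \Pi_c=\prod_{c'\ge c}E_{W_{c'}}^{k_{c'}},\qquad W=W_c,\qquad k=k_c,\qquad\kappa=k_{c+1}. \]
By the induction hypothesis, it suffices to show that the kernel $K$ of
\[ \Pi_{c+1}\otimes E_W^k\longrightarrow\C[z_1,\dots,z_n] \]
is spanned by images of pair relations. Put $F=W_c\cap W_{c+1}$, $H=I_{c+r}$ and $I=I_c$, so that
\[ W_{c+1}=H\sqcup F,\qquad W=F\sqcup I. \]
The variables indexed by $I$ do not occur in $\Pi_{c+1}$. Thus $K=0$ if $F$ is empty, and we assume that it is not. Then $\kappa\ge|I|+1$. Let $Z$ be the kernel of multiplication on $E_F^\kappa\otimes E_W^k$. We let polynomials act on $Z$ through the first factor.

\smallskip
\noindent{\bf First step:} {\sl $K=\Pi_{c+2}\,E_H^\kappa\cdot Z$.}

The inclusion $E_W^k\subseteq E_I^k\otimes E_F^k$ defines a map of bundles on $\P_F$,
\[ E_W^k\otimes\O\longrightarrow E_I^k\otimes\O(k). \]
After twisting by $\O(j)$ with $j\ge|I|$, it is surjective on global sections. This follows from Lemma~\ref{mertens} for $W=F\sqcup I$, and is trivial if $I$ is empty. Hence the map is surjective, its kernel $\cZ$ is a vector bundle, and $H^1(\cZ(\kappa-1))=0$. For $i\ge2$, the long exact sequence gives $H^i(\cZ(\kappa-i))=0$. Thus $\cZ(\kappa)$ is $0$-regular, and its space of sections is $Z$.

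Now $F$ is the union of the nonempty $I_x$ with $c<x<c+r$. Give such an $I_x$ the exponent
\[ \mu'_x=k_{c+2}+\dots+k_x. \]
This is at least $|I_{x-1}|+\dots+|I_{c+1}|$. Hence $\cA=\pi_*\O(\mu')$ is a $0$-regular sheaf on $\P_F$ by Lemma~\ref{mertens}. By Lemma~\ref{cells},
\[ \Pi_{c+2}\,E_H^\kappa=\Theta\otimes H^0(\cA),\qquad\Pi_{c+1}=\Theta\otimes H^0(\cA(\kappa)), \]
where $\Theta$ is a space of polynomials in those $z_j$ with $u_j\ge c+r$. Therefore
\[ K=\Theta\otimes H^0(\cA\otimes\cZ(\kappa)), \]
and the assertion follows from (R2).

\smallskip
\noindent{\bf Second step:} {\sl these elements come from pair relations.}

Write $\Pi_{c+2}=\Sigma\,\Sigma'$, where $\Sigma$ is the product of the factors with index congruent to $c$ or $c+1$, and $\Sigma'$ is the product of the others. We claim that
\begin{equation}\label{twoclasses}
\Sigma\,E_{W_{c+1}}^\kappa=\Sigma\,E_H^\kappa\,E_F^\kappa.
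\end{equation}
This is trivial if $H$ is empty. Otherwise, the windows in $\Sigma$ form partitions of the two segments $\{j:u_j\ge c+r\}$ and $\{j:u_j>c+r\}$, so that $H$ is one of their cells. By Lemma~\ref{cells}, $\Sigma$ has $E_H^{k_{c+r}}$ as a factor. Since $k_{c+r}\ge|F|$, Lemma~\ref{mertens} gives~(\ref{twoclasses}).

It follows that $\Sigma\,E_H^\kappa\cdot Z$ lies in the kernel of multiplication on $\Sigma\,E_{W_{c+1}}^\kappa\otimes E_W^k$. Each of its elements therefore lifts to a relation among the factors in the classes of $c$ and $c+1$. Multiplying by $\Sigma'$ and using the first step, we obtain all of $K$. \qed

\section{Quadratic equations}\label{sec.quadrics}

We now prove Proposition~\ref{quadrics}. For $r\ge2$, let $\cR\subseteq A^{\otimes r}$ be the sum, over all pairs of positions, of the subspaces
\[ \ker\bigl(A\otimes A\to M^2_n(2Q)\bigr)\otimes A^{\otimes(r-2)}. \]
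It suffices to show that $\cR$ is the kernel of $A^{\otimes r}\to M^r_n(rQ)$.

\subsection{A filtration}
We have $A=\bigoplus A_v$, where $v$ runs over the weakly decreasing sequences in $\{0,\dots,a\}^n$, and $A_v$ consists of the elements whose exponents in the $t_i$ are permutations of $v$. Let $\cF_{\le u}$ be the sum of the spaces $A_{v_0}\otimes\dots\otimes A_{v_{r-1}}$ with $\sum v_s\le u$ in the lexicographic order. Define $\cF_{<u}$ similarly, and put
\[ \cS_u=A_{u^{(0)}}\otimes\dots\otimes A_{u^{(r-1)}}. \]

For $m=n$, the construction in \S\ref{alternants} identifies $\cS_u$ with $\bigotimes_c E_{W_c}^{k_c}$. Under this identification, the coefficient of $t^u$ in the image of $\bigotimes h_c$ is $\Delta\prod h_c$. The element $f'$ found there comes from $\cS_u$. Applying this repeatedly in degree two, we obtain the following.
\begin{itemize}
\item[$(*)$] An element of $M^2_n(2Q)$ with leading exponent $w$ lies in the image of $\sum_{w'\le w}A_{\lfloor w'/2\rfloor}\otimes A_{\lceil w'/2\rceil}$.
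\end{itemize}

\subsection{Straightening}
We claim that
\begin{equation}\label{straight}
\cF_{\le u}\subseteq\cS_u+\cF_{<u}+\cR.
\end{equation}
Take a tensor of type $(v_0,\dots,v_{r-1})$ with $\sum v_s=u$. Choose $s<s'$, and let $w=v_s+v_{s'}$. By $(*)$, the tensor is congruent modulo $\cF_{<u}+\cR$ to one in which $(v_s,v_{s'})$ has been replaced by $(\lfloor w/2\rfloor,\lceil w/2\rceil)$.

If this changes the type, then it strictly decreases $\sum_{s,j}(v_{s,j}-s/r)^2$. Hence after finitely many steps we reach a type with
\[ 0\le v_{s',j}-v_{s,j}\le1\qquad\text{for all $s<s'$ and all $j$}. \]
This forces $v_s=u^{(s)}$, and proves~(\ref{straight}).

\subsection{}
Let $\xi\in\cF_{\le u}$ map to zero in $M^r_n(rQ)$. By~(\ref{straight}), it is congruent modulo $\cF_{<u}+\cR$ to some $\xi_0\in\cS_u$. The coefficient of $t^u$ in the image of $\xi_0$ must vanish. Since $Q$ has width at least $n$,
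\[ k_c\ge n+1-|W_c|\ge n+1-\max W_c \]
for every nonempty window. By Lemma~\ref{pairs}, $\xi_0$ is a sum of pair relations $\eta\otimes\zeta$.

Here $\eta\in A_{u^{(s)}}\otimes A_{u^{(s')}}$ for some $s<s'$. Its image in $M^2_n(2Q)$ is zero or has leading exponent smaller than $u^{(s)}+u^{(s')}$. By $(*)$, we have $\eta\otimes\zeta\in\cF_{<u}+\cR$. Hence $\xi\in\cF_{<u}+\cR$, and induction on $u$ gives $\xi\in\cR$. \qed

\smallskip

This finishes the proofs of all the results stated in the introduction.

\section{A note on sources}

The description of $(\C^2)^{[n]}$ by products of alternants is due to Haiman~\cite{Haiman}. The divisibility of leading coefficients in Lemma~\ref{lead} is Cavey's~\cite[\S3]{Cavey1}. So is the plan of comparing the resulting bounds with products of determinants, which he carried out for the affine plane. The identity in Lemma~\ref{mertens} for two factors is a form of the classical Dedekind--Mertens lemma on the content of a product of polynomials (see~\cite{HH}). The rounding procedure behind~(\ref{straight}) is the sorting argument familiar from toric ideals (see~\cite[Ch.~14]{Sturmfels}).

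\begin{thebibliography}{99}
\bibitem{AP} D.~Agostini and J.~Park. Determinantal ideals of secant varieties. arXiv:2510.01895.
\bibitem{Beauville} A.~Beauville. Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle. {\sl J.~Differential Geom.} 18 (1983), 755--782.
\bibitem{Brion} M.~Brion. Stable properties of plethysm: on two conjectures of Foulkes. {\sl Manuscripta Math.} 80 (1993), 347--371.
\bibitem{CG} F.~Catanese and L.~G\"ottsche. $d$-very-ample line bundles and embeddings of Hilbert schemes of $0$-cycles. {\sl Manuscripta Math.} 68 (1990), 337--341.
\bibitem{Cavey1} I.~Cavey. Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces. arXiv:2203.02843.
\bibitem{Cavey2} I.~Cavey. Verlinde series for Hirzebruch surfaces. arXiv:2405.00206.
\bibitem{ER} L.~Evain and M.~Roggero. Quivers and equations a la Pl\"ucker for the Hilbert scheme. arXiv:1612.03074.
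\bibitem{Fogarty} J.~Fogarty. Algebraic families on an algebraic surface, II. {\sl Amer.~J.~Math.} 95 (1973), 660--687.
\bibitem{Haiman} M.~Haiman. $t,q$-Catalan numbers and the Hilbert scheme. {\sl Discrete Math.} 193 (1998), 201--224.
\bibitem{HMS} J.~D.~Hauenstein, L.~Manivel and B.~Szendr\H{o}i. On the equations defining some Hilbert schemes. {\sl Vietnam J.~Math.} 50 (2022).
\bibitem{HH} W.~Heinzer and C.~Huneke. The Dedekind--Mertens lemma and the contents of polynomials. {\sl Proc.~Amer.~Math.~Soc.} 126 (1998), 1305--1309.
\bibitem{KT} S.~Kumar and J.~F.~Thomsen. Frobenius splitting of Hilbert schemes of points on surfaces. {\sl Math.~Ann.} 319 (2001), 797--808.
\bibitem{Laz} R.~Lazarsfeld. {\sl Positivity in Algebraic Geometry I}. Springer, 2004.
\bibitem{LQZ} W.-P.~Li, Z.~Qin and Q.~Zhang. Curves in the Hilbert schemes of points on surfaces. {\sl Contemp.~Math.} 322 (2003), 89--96.
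\bibitem{MR} V.~B.~Mehta and A.~Ramanathan. Frobenius splitting and cohomology vanishing for Schubert varieties. {\sl Ann.~of Math.} 122 (1985), 27--40.
\bibitem{Sturmfels} B.~Sturmfels. {\sl Gr\"obner Bases and Convex Polytopes}. American Mathematical Society, 1996.
\end{thebibliography}
\end{document}
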